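\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fa}{\mathfrak{a}}

\title[Square-Root Error Terms Along Quadratic Sequences]{Square-Root Error Terms for Cusp Form Coefficients Along Quadratic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(z)=\sum A(n)n^{(k-1)/2}e(nz)$ be a holomorphic cusp form of any weight $k\geq1$, level, and character, and let $h\geq 1$. Kuan, Lowry-Duda, and Walker evaluated $\sum_{n\leq x}A(n^2+h)$ with error $O(x^{3/4+\epsilon})$, and the conjectured exponent is $\frac12$. We prove that $\frac12$ is the exact exponent in mean square. If $E(x)$ is the error left after removing the contribution of the spectrum at or below $\frac14$, then $\int_1^X|E(x)|^2x^{-2}\,dx\sim V\log X$ with $0<V<\infty$, unless $A(n^2+h)=0$ for all $n\geq1$. Moreover, $E(x)/\sqrt{x}$ has a limiting distribution.
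\end{abstract}

\maketitle

\section{Introduction}

Hooley~\cite{Hoo} gave the first asymptotic formula with a power saving for $\sum_{n\leq x}d(n^2+h)$, and Bykovskii~\cite{Byk} reduced its error term to $O(x^{2/3+\epsilon})$ by spectral methods. Blomer~\cite{Blo} took up the corresponding problem for a cusp form $f(z)=\sum A(n)n^{(k-1)/2}e(nz)$ in $S_k(\Gamma_0(N),\chi)$. For $k\geq4$, his theorem gives
\[
S(x):=\sum_{1\leq n\leq x}A(n^2+h)=\mathfrak{c}x+O(x^{\frac67+\epsilon}),
\]
with a constant $\mathfrak c$ that usually vanishes. Following an idea of Sarnak~\cite{Sar}, Templier and Tsimerman~\cite{TT} expanded smoothed versions of $S(x)$ in the spectrum of the half-integral weight Laplacian. Kuan, Lowry-Duda, and Walker~\cite[Theorem~1.1]{KLW} adapted this expansion to the sharp cutoff and obtained the error $O(x^{3/4+\epsilon})$ for $k\geq3$ and $h>0$. They record the conjecture that the exponent should be $\frac12+\epsilon$.

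We determine the size of the error term for almost all $x$. It is at most about $\sqrt x$, with no factor $x^\epsilon$ or $\log x$, and this cannot be improved.

\begin{theorem}\label{thm:main}
Let $k\geq1$, $h\geq1$, and $f\in S_k(\Gamma_0(N),\chi)$. There is a finite sum
\begin{equation}\label{eq:M}
M(x)=\mathfrak{c}x+\sum_i d_ix^{\sigma_i}+(d\log x+d')x^{\frac12},\qquad \tfrac12<\sigma_i\leq\tfrac{39}{64},
\end{equation}
such that $E(x):=S(x)-M(x)$ satisfies
\[
\lim_{X\to\infty}\frac1{\log X}\int_1^X\Big|\frac{E(x)}{\sqrt x}\Big|^2\,\frac{dx}{x}=V<\infty .
\]
The constant $V$ is given in~\eqref{eq:V}. It is positive unless $A(n^2+h)=0$ for every $n\geq1$.
\end{theorem}

The function $M(x)$ is the contribution of the spectrum at or below $\frac14$. The terms $d_ix^{\sigma_i}$ occur only if Selberg's eigenvalue conjecture fails. When $f$ has level one we have $M(x)=0$ (Remark~\ref{rem:level-one}). For example, Ramanujan's function satisfies
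\[
\int_1^X\Big|\sum_{n\leq x}\frac{\tau(n^2+1)}{(n^2+1)^{11/2}}\Big|^2\,\frac{dx}{x^2}\sim V\log X,\qquad V>0.
\]

\begin{theorem}\label{thm:distribution}
Give $[1,X]$ the probability measure $dx/(x\log X)$. As $X\to\infty$, the law of $E(x)/\sqrt x$ converges weakly to a probability measure on $\mathbb C$ with mean $0$ and second moment $V$. In particular:
\begin{itemize}
\item[a.] if $W(x)\to\infty$, however slowly, then $|E(x)|\leq W(x)\sqrt x$ outside a set of logarithmic density zero;
\item[b.] if $V>0$, then $|E(x)|\gg\sqrt x$ on a set of positive lower logarithmic density.
\end{itemize}
\end{theorem}

On an individual dyadic interval we lose a fractional power of $\log X$. Put $\delta_0=\frac12$ if $f$ is a linear combination of eigenforms none of which has complex multiplication by $\mathbb Q(\sqrt{-h})$, and put $\delta_0=\frac14$ otherwise.

\begin{theorem}\label{thm:dyadic}
For $X\geq2$ and $0<\delta<\delta_0$, we have
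\[
\frac1X\int_X^{2X}|E(x)|^2\,dx\ll_{f,h,\delta}X(\log X)^{1-\delta}.
\]
Hence $E(x)\ll x^{1/2}(\log x)^{3/8+\epsilon}$ outside a set of natural density zero.
\end{theorem}

All three theorems are unconditional. We do not prove the conjecture for \emph{every} $x$; see Remark~\ref{rem:pointwise}.

Theorem~\ref{thm:main} has the form of Cram\'er's mean value theorem for $\psi(x)-x$ under the Riemann hypothesis~\cite{Cra}. Our spectrum is much denser than the zeros of $\zeta(s)$, and a closer analogue is the hyperbolic circle problem, whose normalized error term was studied by Phillips and Rudnick~\cite{PR}. There, Chamizo~\cite{Cha} and Cherubini~\cite{Che} proved dyadic mean square bounds with losses $(\log X)^2$ and $\log X$. Cherubini and Risager~\cite{CR} obtained a finite variance and a limiting distribution after fractional integration.

The closest work in method is that of Chatzakos, Cherubini, Lester, and Risager~\cite{CCLR}, who reduce the loss to $(\log X)^{3/4}$ for Heegner points of distinct discriminants. We borrow their idea of saving a power of $\log T$ in a spectral sum because its two factors are rarely large together. Their argument, like ours, rests on the mollifiers of Radziwi\l\l{} and Soundararajan~\cite{RS}. We apply the idea on spectral intervals of length $1/\log T$, and this is what makes the variance finite.

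\section{Outline of Paper}

In \S\ref{sec:spectral} we recall the spectral expansion used in~\cite{TT,KLW}. It suggests that $E(x)/\sqrt x$ behaves like $\sum_jc_jt_j^{-1}x^{\pm2it_j}$, where $c_j$ is a Fourier coefficient of the $j$th Maass form times an inner product involving $f$. A mean square over $\log x\leq U$ cannot separate frequencies closer than $1/U$, so we must bound $\sum|c_j|$ over very short intervals.

In \S\ref{sec:short} we bound the Fourier coefficients on intervals of length $1/\log T$ near $T$. In \S\ref{sec:inner} we bound the inner products on dyadic intervals, saving a factor $T$ over~\cite[Theorem~6.1]{KLW}. Together these bound the contribution of $t_j\in[T,2T]$ to the variance by $O(1/\log T)$, which just fails to be summable over dyadic $T$. Both estimates allow a twist by Hecke eigenvalues, and in \S\ref{sec:saving} we use this to gain a further $(\log T)^{-\delta}$.

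We deduce the three theorems in \S\ref{sec:cutoff}, apart from the positivity of $V$, which is proved in \S\ref{sec:positive}.

\section{Spectral Expansion of the Shifted Convolution}\label{sec:spectral}

Our convention is that $f(\gamma z)=\chi(d)(cz+d)^kf(z)$ on $\Gamma_0(N)$, and we may assume $4\mid N$. Implied constants may depend on $f$, $h$, $\epsilon$, and $\delta$. We use the bound $A(n)\ll n^\epsilon$ of Deligne and Deligne--Serre. Set
\[
\kappa=k-\tfrac12,\qquad F=y^{\frac k2}f,\qquad \Theta=y^{\frac14}\theta,\qquad \Phi=F\overline\Theta,
\]
where $\theta(z)=\sum_{n\in\mathbb Z}e(n^2z)$. We write $\langle u,v\rangle$ for the \emph{mean value} of $u\overline v$ on $\Gamma\backslash\mathbb H$, where $\Gamma$ is any congruence subgroup fixing $u\overline v$. The $L^p$ norms are normalized in the same way.

Let $J(\gamma,z)=\Theta(\gamma z)/\Theta(z)$, and let $\mathcal H$ be the space of square-integrable $u$ with
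\[
u(\gamma z)=\chi(d)\chi_{-4}(d)^kJ(\gamma,z)^{2\kappa}u(z),\qquad \gamma\in\Gamma_0(N).
\]
Then $\Phi\in\mathcal H$, and $\Phi$ decays rapidly at every cusp. Let $\{u_j\}$ be an orthonormal basis for the discrete spectrum of the weight $\kappa$ Laplacian $\Delta$ on $\mathcal H$, residual forms included. Write the eigenvalues as $\frac14+t_j^2$, with $t_j\geq0$ when $t_j$ is real. For $n\geq1$, the $n$th Fourier term of $u_j$ is
\[
\rho_j(n)W_{\frac\kappa2,it_j}(4\pi ny)e(nx).
\]
Define $\rho_\fa(n,t)$ in the same way for the Eisenstein series $E_\fa(z,\frac12+it)$ at the singular cusps, scaled so that the spectral measure is $dt$ on $(0,\infty)$. Put
\[
c_j=\rho_j(h)\langle\Phi,u_j\rangle,\qquad c(t)=\sum_\fa\rho_\fa(h,t)\langle\Phi,E_\fa(\cdot,\tfrac12+it)\rangle .
\]

For $\Re w$ sufficiently large, we have
\begin{equation}\label{eq:D}
D(w):=\frac12\sum_{n\in\mathbb Z}\frac{A(n^2+h)}{(n^2+h)^{w/2}}=\sum_jc_jK(w,t_j)+\int_0^\infty c(t)K(w,t)\,dt,
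\end{equation}
where
\[
K(w,t)=\frac{(4\pi)^{\frac k2+\frac14}h^{\frac34-\frac w2}}{2}\cdot
\frac{\Gamma(\frac w2-\frac14+it)\,\Gamma(\frac w2-\frac14-it)}{\Gamma(\frac{w-k+1}2)\,\Gamma(\frac{w+k-1}2)} .
\]
This is the expansion of~\cite[\S\S3--4]{KLW} at $s=\frac w2+\frac14$. It holds for every $k\geq1$, since it is Parseval's identity for $\Phi$ and the Poincar\'e series built from $y^se(hz)$, evaluated by unfolding and the formula
\[
\int_0^\infty W_{\frac\kappa2,it}(v)e^{-v/2}v^{s-2}\,dv=\frac{\Gamma(s-\frac12+it)\Gamma(s-\frac12-it)}{\Gamma(s-\frac\kappa2)}.
\]

\subsection{The Small Eigenvalues}\label{subsec:small}

Only finitely many $t_j$ lie outside $(0,\infty)$. They are of three kinds; see~\cite[\S4.1 and \S4.3]{KLW}.
\begin{itemize}
\item[a.] The form $u_j$ is raised from a holomorphic form of weight $l$, where $0<l\leq\kappa$ and $l\equiv\kappa\bmod2$. Here $\pm2it_j=l-1$, and one gamma quotient in $K(w,t_j)$ is a polynomial. The only possible pole in $\Re w>0$ is a simple pole at $w=1$, and it requires $l=\frac12$.
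\item[b.] The parameter $t_j$ is imaginary with $0<2|t_j|\leq\frac7{64}$. This bound follows from the Shimura correspondence and~\cite{KS}. The poles in $\Re w>0$ are simple and lie at $w=\frac12\pm2|t_j|$.
\item[c.] We have $t_j=0$. The only pole in $\Re w>0$ is a double pole at $w=\frac12$.
\end{itemize}

\subsection{The Continuous Spectrum}

The Eisenstein series are holomorphic on the critical line, so $c(t)$ is smooth on $[0,\infty)$. We need a mean value version of the estimates in~\cite[\S7.3]{KLW}.

\begin{lemma}\label{lem:continuous}
For $T\geq1$ we have $\int_0^T|c(t)|\,dt\ll T^{3/4+\epsilon}$.
\end{lemma}

\begin{proof}
Fix $\fa$ and $\sigma\in\mathrm{SL}_2(\mathbb Z)$ with $\sigma\infty=\fa$. We suppress factors $C_1C_2^s$ with $C_2>0$, which have constant modulus on vertical lines.

The series $E_\fa(z,s)$ is a sum over bottom rows $(c,d)$ of matrices in $\sigma^{-1}\Gamma_0(N)$. Let $\vartheta(c,d)$ be the multiplier attached to $(c,d)$, extended by zero to other pairs. The usual Fourier expansion gives
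\[
\rho_\fa(h,t)=\frac{Z_1(\frac12+it)}{\Gamma(\frac{1+\kappa}2+it)},\qquad Z_1(s)=\sum_{c\geq1}\frac1{c^{2s}}\sum_{d\bmod c}\vartheta(c,d)\,e\Big(\frac{hd}c\Big),
\]
with $Z_1$ continued from $\Re s>1$. By the transformation law of $\theta$ and quadratic reciprocity, there is a fixed multiple $q$ of $8Nh$ with the following property. If $c=c'c''$ with $c'\mid q^\infty$ and $(c'',q)=1$, then $\vartheta(c,d)=(\frac d{c''})\xi_{c'}(c'',d)$, where $\xi_{c'}$ has period $q$ in each variable.

Sum over $d\bmod qc$ and apply the Chinese remainder theorem. The sum modulo $c''$ is a Gauss sum, equal to $\mu^2(c'')(\frac{hc'}{c''})\sqrt{c''}$ times $1$ or $i$ according to $c''\bmod4$. The sum modulo $qc'$ is periodic in $c''$, and the shift $d\mapsto d+q$ shows that it vanishes unless $c'\mid qh$. Hence $Z_1(s)$ is a finite linear combination of terms
\[
(c')^{-2s}L(2s-\tfrac12,\psi)/L(4s-1,\psi^2)
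\]
with Dirichlet characters $\psi$. The second moment bound for Dirichlet $L$-functions and their standard lower bound on the $1$-line give $\int_T^{2T}|Z_1(\frac12+it)|^2dt\ll T^{1+\epsilon}$.

For the inner product, write $\theta|\sigma=\sum_{m\geq0}\xi(m)e(m^2z/4)$, where $\xi(m)$ has period $4$ for $m\geq1$. The form $(f|\sigma)(Nz)$ lies in $S_k(\Gamma_1(N^2))$; call its normalized coefficients $A'(n)$. Unfolding gives
\[
\langle\Phi,E_\fa(\cdot,\tfrac12+it)\rangle=\Gamma(\tfrac\kappa2-it)Z_2(\tfrac12-2it),\qquad Z_2(v)=\sum_{m\geq1}\frac{\overline{\xi(m)}A'(Nm^2/4)}{m^v},
\]
again by continuation. Express $(f|\sigma)(Nz)$ in terms of dilates of newforms $g$, with characters $\chi_g$, and separate the part of $m$ dividing $N^\infty$. Then $Z_2(v)$ is a finite sum of terms
\[
P(v)\,L^{(N)}(v,\mathrm{Sym}^2g\otimes\psi)/L^{(N)}(2v,\chi_g^2\psi^2),
\]
where $\psi$ is a character modulo $4$ and $P(v)$ is a Dirichlet series over $m\mid N^\infty$ which converges absolutely for $\Re v>0$. The numerator is an automorphic $L$-function of degree three~\cite{GJ}. The approximate functional equation and the mean value theorem for Dirichlet polynomials~\cite[Theorems~5.3 and~9.1]{IK} therefore give $\int_T^{2T}|Z_2(\frac12-2it)|^2dt\ll T^{3/2+\epsilon}$.

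The quotient of the two gamma factors is $\asymp t^{-1/2}$. By Cauchy--Schwarz, $\int_T^{2T}|c(t)|\,dt\ll T^{-\frac12+\frac12+\frac34+\epsilon}$.
\end{proof}

\subsection{Hecke Operators}

For $(m,N)=1$, put $\iota(m)=m\prod_{p\mid m}(1+p^{-1})$ and $v_m(z)=v(m^2z)$. Define $\cT_m$ on $\mathcal H$ by
\begin{equation}\label{eq:hecke-def}
\langle\cT_mu,v\rangle=\overline\chi(m)\,\iota(m)\,\langle u,v_m\rangle\qquad(u,v\in\mathcal H).
\end{equation}
This is $\overline\chi(m)m^{1-\kappa}$ times the double coset operator $T(m^2)$ of Shimura~\cite[\S1]{Shi}. The $\cT_m$ are bounded and self-adjoint, they commute with each other and with $\Delta$, and $\cT_{mn}=\cT_m\cT_n$ for $(m,n)=1$. If $u=\sum_n\widehat u(n,y)e(nx)$, Shimura's coset decomposition~\cite[Theorem~1.7]{Shi} gives
\begin{equation}\label{eq:hecke-fourier}
\begin{split}
\widehat{\cT_pu}(n,y)={}&\overline\chi(p)\,p\,\widehat u(p^2n,y/p^2)+\Big(\frac{-n}p\Big)p^{-\frac12}\,\widehat u(n,y)\\
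&+\chi(p)\,p^{-1}\,\widehat u(n/p^2,p^2y).
\end{split}
\end{equation}

Let $\mathcal Uu(z)=\overline\chi(p)p^{-1}\sum_{b\bmod p^2}u((z+b)/p^2)$. Then \eqref{eq:hecke-def} gives $\langle\cT_{p^a}u,v\rangle=(1+p^{-1})\langle\mathcal U^au,v\rangle$ for $a\geq1$, and \eqref{eq:hecke-fourier} gives $\mathcal U\cT_p=\mathcal U^2+1$. It follows that
\begin{equation}\label{eq:hecke-recursion}
\cT_{p^2}=\cT_p^2-1-p^{-1},\qquad \cT_{p^{a+1}}=\cT_p\cT_{p^a}-\cT_{p^{a-1}}\quad(a\geq2).
\end{equation}

We choose the $u_j$ so that $\cT_pu_j=\lambda_j(p)u_j$ for $p\nmid N$; the $\lambda_j(p)$ are real. Let $\cR$ be the ring of real polynomials in variables $x_p$ indexed by the primes $p\nmid Nh$. For $Q\in\cR$, the substitutions $x_p=\cT_p$ and $x_p=\lambda_j(p)$ are written $Q(\cT)$ and $Q(\lambda_j)$.

\section{A Short Average of Fourier Coefficients}\label{sec:short}

Spectral intervals of length $1/\log T$ are familiar from the work of B\'erard~\cite{Ber}. For Fourier coefficients they can be reached by Bessel's inequality in the cusp.

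\begin{proposition}\label{prop:short}
Let $T$ be large and $T\leq\tau\leq2T$. For any complex numbers $\xi_n$,
\[
\sum_{|t_j-\tau|\leq1/\log T}e^{-\pi t_j}\Big|\sum_{1\leq n\leq T^{1/5}}\xi_n\sqrt n\,\rho_j(n)\Big|^2\ll\frac{T^{1-\kappa}}{\log T}\sum_n|\xi_n|^2 .
\]
\end{proposition}

\begin{proof}
The connection formula for Whittaker functions is
\[
W_{\frac\kappa2,it}(v)=\sum_\pm\gamma(\pm t)M_{\frac\kappa2,\pm it}(v),\qquad \gamma(t)=\frac{\Gamma(-2it)}{\Gamma(\frac{1-\kappa}2-it)},
\]
and $|\gamma(\pm t)|^2\asymp t^{\kappa-1}e^{-\pi t}$ for $t\geq1$. Whittaker's equation gives $M_{\kappa/2,it}(v)=v^{1/2+it}\sum_{r\geq0}a_rv^r$, where $a_{-1}=0$, $a_0=1$, and
\[
r(r+2it)a_r=\tfrac14a_{r-2}-\tfrac\kappa2a_{r-1}.
\]
Thus the convergent sum $\Sigma=\sum_{r\geq1}|a_r|v^r$ satisfies $2|t|\Sigma\leq(\frac14v^2+\frac\kappa2v)(1+\Sigma)$. For $t\asymp T$ and $0<v\leq T^{1/3}$, we obtain
\begin{equation}\label{eq:whittaker}
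v^{-\frac12}W_{\frac\kappa2,it}(v)=\gamma(t)v^{it}+\gamma(-t)v^{-it}+O\big(|\gamma(t)|T^{-\frac13}\big).
\end{equation}

Let $\phi(v)=v^{1/2+i\tau}$ for $T^{1/4}\leq v\leq T^{1/3}$ and $\phi(v)=0$ otherwise. The function
\[
\Xi(z)=\sum_{1\leq n\leq T^{1/5}}\overline{\xi_n}\,n^{-\frac12}\phi(4\pi ny)e(nx)
\]
is supported in $y>1$. The strip $0\leq x<1$, $y>1$ embeds in $\Gamma_0(N)\backslash\mathbb H$, so $\Xi$ defines an element of $\mathcal H$. For a constant $C_N>0$, we have
\[
\|\Xi\|^2=C_N\frac{\log T}{12}\sum_n|\xi_n|^2,\qquad \langle u_j,\Xi\rangle=C_NI_j\sum_n\xi_n\sqrt n\,\rho_j(n),
\]
where
\[
I_j=\int_{T^{1/4}}^{T^{1/3}}W_{\frac\kappa2,it_j}(v)\,v^{-\frac12-i\tau}\,\frac{dv}v .
\]
If $|t_j-\tau|\leq1/\log T$, then $|(t_j-\tau)\log v|\leq\frac13$ throughout this integral. The first term of~\eqref{eq:whittaker} therefore contributes $\gg|\gamma(t_j)|\log T$ in absolute value, while the others contribute $o(|\gamma(t_j)|)$. Bessel's inequality $\sum_j|\langle u_j,\Xi\rangle|^2\leq\|\Xi\|^2$ completes the proof.
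\end{proof}

To introduce Hecke eigenvalues, let $\beta_1(p)=(\frac{-h}p)$. Define a basis $\{e'_m\}_{(m,Nh)=1}$ of $\cR$, multiplicative in $m$, by
\[
e'_1=1,\qquad e'_p=x_p-\beta_1(p)p^{-\frac12},\qquad e'_{p^{a+1}}=x_pe'_{p^a}-e'_{p^{a-1}}\quad(a\geq1).
\]
By~\eqref{eq:hecke-fourier} and induction,
\begin{equation}\label{eq:shift}
e'_m(\lambda_j)\rho_j(h)=\overline\chi(m)\,m\,\rho_j(hm^2).
\end{equation}
Give $\cR$ the inner product for which the $e'_m$ are orthonormal. Multiplication by $x_p$ is then symmetric and has norm at most $3$. Let $\Lambda_1(Q)$ be the coefficient of $e_1'$ in $Q$. By symmetry, $\Lambda_1(Q^2)=\sum\xi_m^2$ when $Q=\sum\xi_me'_m$. Also,
\begin{equation}\label{eq:Lambda1}
\Lambda_1(x_p)=\beta_1(p)p^{-\frac12},\qquad\Lambda_1(x_p^2)=1+p^{-1},\qquad|\Lambda_1(x_p^a)|\leq3^a .
\end{equation}
Proposition~\ref{prop:short} and~\eqref{eq:shift} give the following.

\begin{corollary}\label{cor:short}
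Let $T$ be large and $T\leq\tau\leq2T$. If $Q\in\cR$ is a linear combination of the $e'_m$ with $m\leq T^{1/20}$, then
\[
\sum_{|t_j-\tau|\leq1/\log T}e^{-\pi t_j}|Q(\lambda_j)\rho_j(h)|^2\ll\frac{T^{1-\kappa}}{\log T}\,\Lambda_1(Q^2).
\]
\end{corollary}

\section{A Twisted Average of Inner Products}\label{sec:inner}

In this section $f$ is an eigenform of the Hecke operators coprime to $N$, with normalized eigenvalues $\lambda(n)$. Put $\beta_2(p)=|\lambda(p)|^2-1$, and let $\lambda^*$ be the real multiplicative function with
\[
\lambda^*(p^a)=\overline\chi(p^a)\lambda(p^{2a})-p^{-1}\overline\chi(p^{a-1})\lambda(p^{2a-2})\qquad(a\geq1).
\]
Then $\lambda^*(p)=\beta_2(p)-p^{-1}$ and $|\lambda^*(p^a)|\leq4a$.

The relations~\eqref{eq:hecke-recursion} define a second multiplicative basis $\{e_m\}$ of $\cR$, with $e_p=x_p$ and $e_m(\cT)=\cT_m$. Write $\|Q\|_*=\sum|\xi_m|$ for $Q=\sum\xi_me_m$, and note that $\|x_pQ\|_*\leq3\|Q\|_*$. Define a linear functional $\Lambda_2$ on $\cR$ by $\Lambda_2(e_m)=\lambda^*(m)m^{-1/2}$. Then
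\begin{equation}\label{eq:Lambda2}
\Lambda_2(x_p)=\frac{\beta_2(p)}{\sqrt p}+O(p^{-\frac32}),\quad\Lambda_2(x_p^2)=1+O(p^{-1}),\quad\Lambda_2(x_p^a)\ll3^a .
\end{equation}

\begin{theorem}\label{thm:inner}
Let $T$ be large, let $Q\in\cR$, and write $Q^2=\sum\xi_me_m$. Then
\[
\sum_{T\leq t_j\leq2T}e^{\pi t_j}|Q(\lambda_j)\langle\Phi,u_j\rangle|^2\ll T^{\kappa+1}\Big(|\Lambda_2(Q^2)|+T^{-\frac14}\sum_m|\xi_m|m^2\Big).
\]
\end{theorem}

For $Q=1$ the bound is $T^{k+1/2}$, as predicted in~\cite[Remark~6.4]{KLW}. We prove the theorem by pairing four automorphic forms in two different ways, in the manner of Bernstein and Reznikov~\cite{BR} and Michel and Venkatesh~\cite{MV}.

\subsection{An identity for circular means}

In weight $\eta$, let $\bR=2iy\partial_z+\frac\eta2$ and $\bL=-2iy\partial_{\bar z}-\frac\eta2$ be the raising and lowering operators. They obey the Leibniz rule, and $\bL\overline G=\overline{\bR G}$. Since $\bL F_m=0$, we have
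\begin{equation}\label{eq:lowering}
\bL^n\Phi_m=F_m\overline{\bR^n\Theta_m}.
\end{equation}
In weight $\eta$ we also have $\bL^*\bL=\Delta+\frac\eta2(\frac\eta2-1)$. Hence, in weight $\kappa$, the operator $(\bL^n)^*\bL^n$ is a polynomial in $\Delta$. Its value at the eigenvalue $\frac14+t^2$, for real $t$, is
\[
\pi_n(t)=\prod_{l=0}^{n-1}\big((b+l)^2+t^2\big)=\Big|\frac{\Gamma(n+b+it)}{\Gamma(b+it)}\Big|^2,\qquad b=\frac{1-\kappa}2 .
\]

Suppose that $G=y^{\eta/2}g$ with $g$ holomorphic and $\eta>0$. By induction,
\[
\bR^nG=y^{\frac\eta2}\sum_{l=0}^n\binom nl\frac{\Gamma(n+\eta)}{\Gamma(l+\eta)}(2iy)^lg^{(l)}(z).
\]
For $|\zeta|<1$, put $z_\zeta=z+2iy\zeta/(1-\zeta)$. Comparing Taylor coefficients gives
\[
y^{\frac\eta2}(1-\zeta)^{-\eta}g(z_\zeta)=\sum_{n\geq0}\bR^nG(z)\frac{\zeta^n}{n!}.
\]
As $\zeta$ runs over $|\zeta|=r$, the point $z_\zeta$ runs uniformly over the hyperbolic circle about $z$ of radius $\varrho$, where $\tanh(\varrho/2)=r$. Let $\cA$ denote the mean over this circle. Since $\Im z_\zeta=y(1-r^2)|1-\zeta|^{-2}$, Parseval's identity on the circle gives
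\begin{equation}\label{eq:circle}
\cA(\Theta_m\overline\Theta)=(1-r^2)^{\frac12}\sum_{n\geq0}\frac{r^{2n}}{n!^2}\,\bR^n\Theta_m\,\overline{\bR^n\Theta}.
\end{equation}

Now choose $1-r^2=T^{-2}$ and define
\[
B(u,v)=\frac1T\sum_{n\geq0}\frac{r^{2n}}{n!^2}\langle\bL^nu,\bL^nv\rangle .
\]

\begin{lemma}\label{lem:mixing}
Uniformly for $(m,N)=1$, we have
\[
B(\cT_m\Phi,\Phi)=\|F\|^2\|\Theta\|^2\,\lambda^*(m)m^{-\frac12}+O(m^2T^{-\frac14}).
\]
\end{lemma}

\begin{proof}
The functions $F\overline{F_m}$ and $\Theta\overline{\Theta_m}$ are invariant under $\Gamma_0(Nm^2)$. By~\eqref{eq:lowering}, \eqref{eq:circle}, and the symmetry of $\cA$,
\[
B(\Phi,\Phi_m)=\big\langle\cA(F\overline{F_m}),\,\Theta\overline{\Theta_m}\big\rangle .
\]
For $m=1$ all terms are non-negative, and the total is finite because $F$ is bounded. Cauchy--Schwarz then justifies the interchange of sum and integral for every $m$.

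Let $\phi=\cA(F\overline{F_m})-\langle F,F_m\rangle$, so that $\|\phi\|_\infty\ll1$. By Selberg's theorem~\cite[Chapter~11]{Iwa}, the weight $0$ Laplacian on functions of mean zero on $\Gamma_0(Nm^2)\backslash\mathbb H$ has spectrum in $[\frac3{16},\infty)$. On this spectrum $\cA$ acts by the Legendre function
\[
P_{-\frac12+it}(\cosh\varrho)\ll e^{-\varrho/4}\ll T^{-\frac12}.
\]
Thus $\|\phi\|_2\ll T^{-1/2}$ and $\|\phi\|_4\ll T^{-1/4}$, uniformly in $m$. Since $|\Theta|\ll y^{1/4}$ in each cusp, we have $\|\Theta\overline{\Theta_m}\|_{4/3}\leq\|\Theta\|_{8/3}^2<\infty$. H\"older's inequality gives
\[
B(\Phi,\Phi_m)=\langle F,F_m\rangle\overline{\langle\Theta,\Theta_m\rangle}+O(T^{-\frac14}).
\]

In weight $k$, formula~\eqref{eq:hecke-def} defines $\overline\chi(m)$ times the normalized operator of the double coset of $\mathrm{diag}(1,m^2)$. For $m=p^a$, this coset consists of the primitive matrices among those defining the Hecke operator of index $p^{2a}$. The eigenvalue on $F$ is therefore $\lambda^*(m)$, that is,
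\[
\overline\chi(m)\iota(m)\langle F,F_m\rangle=\lambda^*(m)\|F\|^2 .
\]
The function $\Theta$ lies in the space $\mathcal H$ with $k=1$ and $\chi=\chi_{-4}$. There \eqref{eq:hecke-fourier} and~\eqref{eq:hecke-recursion} give $\cT_m\Theta=\chi_{-4}(m)\iota(m)m^{-1/2}\Theta$, so $\langle\Theta,\Theta_m\rangle=m^{-1/2}\|\Theta\|^2$.

Finally, $\Delta$ commutes with $v\mapsto v_m$, so \eqref{eq:hecke-def} gives $B(\cT_m\Phi,\Phi)=\overline\chi(m)\iota(m)B(\Phi,\Phi_m)$. The lemma follows because $\iota(m)\leq m^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inner}}

Let $v=Q(\cT)\Phi$. The operator $Q(\cT)$ is self-adjoint and commutes with $\Delta$. By Lemma~\ref{lem:mixing},
\[
B(v,v)=\sum_m\xi_mB(\cT_m\Phi,\Phi)\ll|\Lambda_2(Q^2)|+T^{-\frac14}\sum_m|\xi_m|m^2 .
\]
On the other hand, Bessel's inequality for the orthogonal system $\{\bL^nu_j\}$ gives
\[
\|\bL^nv\|^2\geq\sum_{T\leq t_j\leq2T}\pi_n(t_j)\,|Q(\lambda_j)\langle\Phi,u_j\rangle|^2 .
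\]
For $T\leq t\leq2T$ and $T^2\leq n\leq2T^2$, we have $r^{2n}\gg1$ and
\[
\frac{\pi_n(t)}{n!^2}=\frac{\Gamma(n+b)^2}{n!^2\,|\Gamma(b+it)|^2}\prod_{l\geq n}\Big(1+\frac{t^2}{(b+l)^2}\Big)^{-1}\gg n^{-1-\kappa}\,t^\kappa e^{\pi t}.
\]
Keeping only these $n$, we obtain
\[
B(v,v)\gg T^{-1-\kappa}\sum_{T\leq t_j\leq2T}e^{\pi t_j}|Q(\lambda_j)\langle\Phi,u_j\rangle|^2 .
\]
Comparison with the upper bound proves the theorem.\qed

\section{A Logarithmic Saving}\label{sec:saving}

The functionals $\Lambda_1$ and $\Lambda_2$ assign different means to $x_p$. We use this difference to improve on Cauchy--Schwarz. From now on $f$ is again arbitrary, and $\delta\in(0,\delta_0)$ is fixed.

\begin{theorem}\label{thm:saving}
Let $T\geq2$ and $H\geq1$. For any family of disjoint intervals $I\subset[T,2T]$, each of length at most $1/H$,
\[
\sum_I\Big(\sum_{t_j\in I}|c_j|\Big)^2\ll\frac{T^2}{(\log T)^{\delta}}\Big(\frac1{\log T}+\frac1H\Big).
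\]
\end{theorem}

\begin{proof}
We may assume that $T$ is large. Since $c_j$ is linear in $f$, we may also assume that $f$ is an eigenform as in \S\ref{sec:inner}. Cut each $I$ into $\lceil(\log T)/H\rceil$ equal pieces and apply Cauchy--Schwarz. It then suffices to prove the bound $T^2(\log T)^{-1-\delta}$ for intervals of length at most $1/\log T$.

For even $\ell\geq2$, let $\exp_\ell(z)=\sum_{n=0}^\ell z^n/n!$. The even function $\exp_\ell(z)\exp_\ell(-z)$ has derivative $(\exp_\ell(z)-\exp_\ell(-z))z^\ell/\ell!$, which is non-negative for $z\geq0$. Hence
\begin{equation}\label{eq:exp}
\exp_\ell(z)\exp_\ell(-z)\geq1\qquad(z\in\mathbb R).
\end{equation}
Choose $\ell=2\lceil(\log\log T)^2\rceil$ and $P=T^{1/(50\ell)}$. In this proof, sums and products over $p$ are restricted to $p\leq P$ and $p\nmid Nh$. Set
\[
\alpha_p=\frac{\beta_2(p)-\beta_1(p)}4\in[-1,1],\qquad Z=\sum_p\frac{\alpha_px_p}{\sqrt p},\qquad Q_\pm=\exp_\ell(\pm Z).
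\]
By~\eqref{eq:exp},
\[
|c_j|\leq|Q_+(\lambda_j)\rho_j(h)|\cdot|Q_-(\lambda_j)\langle\Phi,u_j\rangle| .
\]

The polynomial $Q_+$ involves only $e'_m$ with $m\leq P^\ell=T^{1/50}$. The polynomial $Q_-^2$ involves only $e_m$ with $m\leq P^{2\ell}$, and $\|Q_-^2\|_*\ll P^{2\ell}$ because $\|Z^n\|_*\leq P^n$. The error term in Theorem~\ref{thm:inner} is therefore $\ll T^{-1/4}P^{6\ell}\leq T^{-1/8}$. Apply Cauchy--Schwarz on each $I$, bound the first factor by Corollary~\ref{cor:short}, and sum the second over $I$ by Theorem~\ref{thm:inner}. This gives
\begin{equation}\label{eq:cauchy}
\sum_I\Big(\sum_{t_j\in I}|c_j|\Big)^2\ll\frac{T^2}{\log T}\,\Lambda_1(Q_+^2)\big(|\Lambda_2(Q_-^2)|+T^{-\frac18}\big).
\end{equation}

Each $\Lambda_i$ is multiplicative on products of polynomials in distinct variables. By~\eqref{eq:Lambda1} and~\eqref{eq:Lambda2}, for $|z|\leq4$ we have
\[
G_i(z):=\sum_{n\geq0}\frac{\Lambda_i(Z^n)}{n!}z^n=\prod_p\Big(1+\frac{z\alpha_p\beta_i(p)+\frac12z^2\alpha_p^2}p+O(p^{-\frac32})\Big).
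\]
This is $\ll(\log T)^{20}$, so Cauchy's estimate gives $\Lambda_i(Z^n)/n!\ll4^{-n}(\log T)^{20}$. The coefficient of $z^n$ in $\exp_\ell(z)^2$ lies in $[0,2^n/n!]$, and equals $2^n/n!$ for $n\leq\ell$. Thus
\[
\Lambda_i(Q_\pm^2)=G_i(\pm2)+O\big(2^{-\ell}(\log T)^{20}\big),
\]
and the error is smaller than every power of $1/\log T$. It follows that
\begin{align*}
\Lambda_1(Q_+^2)\big(|\Lambda_2(Q_-^2)|+T^{-\frac18}\big)
&\ll\exp\Big(\sum_p\frac{2\alpha_p(\beta_1(p)-\beta_2(p))+4\alpha_p^2}p\Big)\\
&=\exp\Big(-\frac14\sum_p\frac{(\beta_2(p)-\beta_1(p))^2}p\Big).
\end{align*}

The $\beta_2(p)$ are the Hecke eigenvalues of the adjoint lift of $f$, which is an isobaric sum of unitary cuspidal representations of total degree three~\cite{GJ}. We may therefore write $\beta_2(p)-\beta_1(p)=\sum_\pi m_\pi\lambda_\pi(p)$, with distinct cuspidal $\pi$ and integers $m_\pi$ satisfying $\sum m_\pi\deg\pi=2$. The $\lambda_\pi(p)$ are bounded. The function $L(s,\pi\times\widetilde{\pi}')$ has a simple pole at $s=1$ if $\pi=\pi'$, and is finite and non-zero there otherwise. Taking logarithms at $s=1+1/\log P$ gives
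\[
\sum_p\frac{(\beta_2(p)-\beta_1(p))^2}p=\nu\log\log P+O(1),\qquad\nu=\sum_\pi m_\pi^2\geq1 .
\]
The character $\beta_1$ occurs in the adjoint lift only if $f$ has complex multiplication by $\mathbb Q(\sqrt{-h})$. Otherwise $m_{\beta_1}=-1$, which forces $\nu\geq2$. In both cases $\nu\geq4\delta_0$. Since $\log\log P\sim\log\log T$, the theorem follows from~\eqref{eq:cauchy}.
\end{proof}

Taking $H=1$ and applying Cauchy--Schwarz once more, we obtain
\begin{equation}\label{eq:l1}
\sum_{0<t_j\leq T}|c_j|\ll T^{\frac32}\qquad(T\geq1).
\end{equation}

\section{The Sharp Cutoff in Mean Square}\label{sec:cutoff}

\subsection{Contour Shifting}

For real $t\neq0$, the residue of $K(w,t)/w$ at $w=\frac12+2it$ is
\[
g(t)=\frac{(4\pi)^{\frac k2+\frac14}h^{\frac12-it}\,\Gamma(2it)}{(\frac12+2it)\,\Gamma(\frac34-\frac k2+it)\,\Gamma(\frac k2-\frac14+it)} .
\]
We have $g(-t)=\overline{g(t)}\neq0$, and $g(t)\ll1/|t|$ by Stirling's formula. Let $g_0=\lim_{t\to0}it\,g(t)$, and define
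\begin{equation}\label{eq:M-def}
M(x)=\sum_{t_j\notin(0,\infty)}c_j\sum_{w_0\geq\frac12}\operatorname*{Res}_{w=w_0}\frac{K(w,t_j)x^w}w+\pi g_0\,c(0)\,x^{\frac12}.
\end{equation}
By \S\ref{subsec:small}, this has the form~\eqref{eq:M}.

Fix a smooth $\omega\geq0$ supported in $[-1,1]$, with $\int\omega=1$ and $\omega(0)>0$. Put $\widetilde\omega(w)=\int\omega(v)e^{wv}dv$. This function is entire and decays rapidly in vertical strips.

\begin{proposition}\label{prop:explicit}
Uniformly for $x^{1/4}\leq Y\leq x$, as $x\to\infty$,
\begin{align*}
\frac{E(x)}{\sqrt x}={}&\sum_{t_j>0}\sum_\pm c_j\,g(\pm t_j)\,\widetilde\omega\Big(\frac{\frac12\pm2it_j}Y\Big)x^{\pm2it_j}\\
&+O\big(x^{\frac12+\epsilon}Y^{-1}+x^{-\frac34}Y\big)+o(1).
\end{align*}
\end{proposition}

\begin{proof}
Let $S^*(x)=\frac12\sum A(n^2+h)$, summed over $n\in\mathbb Z$ with $n^2+h\leq x^2$. For $|v|\leq1$ we have $S^*(xe^{v/Y})=S(x)+O(x^{1+\epsilon}/Y)$. Integrating against $\omega(v)$ and applying Mellin inversion gives, for large $\sigma$,
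\[
S(x)=\frac1{2\pi i}\int_{(\sigma)}D(w)\,\widetilde\omega\Big(\frac wY\Big)x^w\,\frac{dw}w+O(x^{1+\epsilon}/Y).
\]
Insert~\eqref{eq:D}. On this line $K(w,t)$ grows at most polynomially in $|w|$ and decays exponentially once $t>|\Im w|$. By~\eqref{eq:l1} and Lemma~\ref{lem:continuous}, we may integrate term by term.

For the finitely many $t_j\notin(0,\infty)$, move to $\Re w=\frac14$. There $K(w,t_j)\ll|w|^{-1/2}$, so the new integrals are $O(x^{1/4})$. The residues give the first sum in~\eqref{eq:M-def}, with error $O(x/Y)+o(\sqrt x)$.

For $t>0$, in both the discrete and continuous spectra, move to $\Re w=-\frac14$. We cross poles at $w=\frac12\pm2it$ and $w=0$. Since $K(0,t)\ll e^{-\pi t}$, the poles at $0$ contribute $O(1)$ in total. For $w=-\frac14+2i\tau$, Stirling's formula gives
\[
\frac{K(w,t)}w\ll\frac{(1+|\tau|)^{1/4}\,e^{-\pi\max(0,\,t-|\tau|)}}{(1+|\tau|+t)^{7/8}\,(1+||\tau|-t|)^{7/8}} .
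\]
The integral of this over $R\leq1+|\tau|\leq2R$ is $\ll R^{-1/2}e^{-\pi\max(0,t-2R)}$. By~\eqref{eq:l1} and Lemma~\ref{lem:continuous}, summation over the spectrum gives $O(R)$. As $\widetilde\omega(w/Y)\ll(1+R/Y)^{-2}$, the shifted integrals total $O(x^{-1/4}Y)$.

The discrete residues at $\frac12\pm2it_j$ give the stated sum. The continuous residues give $\sqrt x$ times
\[
\int_0^\infty c(t)\sum_\pm g(\pm t)\,\widetilde\omega\Big(\frac{\frac12\pm2it}Y\Big)x^{\pm2it}\,dt .
\]
By Lemma~\ref{lem:continuous}, $c(t)g(\pm t)$ is integrable on $[1,\infty)$. That range contributes $o(1)$, by dominated convergence and the Riemann--Lebesgue lemma. On $(0,1]$ we may replace the factor $\widetilde\omega$ by $\widetilde\omega(1/2Y)=1+o(1)$, at a cost of $O(1/Y)$. As $g(t)-g_0/(it)$ is bounded, this range contributes
\[
(1+o(1))\,2g_0\int_0^1c(t)\frac{\sin(2t\log x)}t\,dt+o(1)=\pi g_0\,c(0)+o(1).
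\]
This accounts for the last term of~\eqref{eq:M-def}.
\end{proof}

\subsection{Almost Periodicity}

For $t>0$, let $C(t)=\sum_{t_j=t}c_j$. Define
\[
\Psi(u)=e^{-u/2}E(e^u),\qquad\Psi_R(u)=\sum_{0<t<R}\sum_\pm C(t)g(\pm t)e^{\pm2itu}.
\]

\begin{proposition}\label{prop:approx}
Fix $R\geq2$. Uniformly for $1\leq H\leq U/10$, as $U\to\infty$,
\[
\frac1H\int_U^{U+H}|\Psi(u)-\Psi_R(u)|^2\,du\ll(\log R)^{-\delta}+\frac{U^{1-\delta}}H+o(1).
\]
The implied constant does not depend on $R$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:explicit} with $Y=e^{3U/5}$. For $U\leq u\leq\frac{11}{10}U$ its error terms are $o(1)$, and the terms with $t_j<R$ sum to $\Psi_R(u)+o(1)$. What remains is a pair of absolutely convergent sums $\sum_{t_j\geq R}a_je^{\pm2it_ju}$, with
\[
a_j\ll|c_j|\,t_j^{-1}(1+t_j/Y)^{-2}.
\]
Majorize the indicator function of $[U,U+H]$ by a multiple of a Fej\'er kernel with Fourier transform supported in $[-2/H,2/H]$. This gives
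\[
\frac1H\int_U^{U+H}\Big|\sum_ja_je^{\pm2it_ju}\Big|^2du\ll\sum_{|t_i-t_j|\leq1/H}|a_ia_j|\ll\sum_{n}\Big(\sum_{n\leq Ht_j<n+1}|a_j|\Big)^2 .
\]
Each interval on the right meets at most two of the ranges $[T,2T)$ with $T=2^lR$, $l\geq0$. By Theorem~\ref{thm:saving}, the right side is
\[
\ll\sum_{T=2^lR}\Big(\frac1{(\log T)^{1+\delta}}+\frac1{H(\log T)^\delta}\Big)\Big(1+\frac TY\Big)^{-4}\ll(\log R)^{-\delta}+\frac{(\log Y)^{1-\delta}}H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Take $R=2$, $H=1$, and $U=\log X$, and note that $\Psi_2$ is bounded. The last assertion follows from Chebyshev's inequality and $\delta_0\geq\frac14$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:distribution}, except for the positivity of $V$]
Apart from a bounded initial segment, $[0,U]$ is a union of intervals $[U',\frac{11}{10}U']$. Applying Proposition~\ref{prop:approx} to each gives
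\begin{equation}\label{eq:B2}
\limsup_{U\to\infty}\frac1U\int_0^U|\Psi(u)-\Psi_R(u)|^2\,du\ll(\log R)^{-\delta}.
\end{equation}
Let $\mu_U$ and $\mu_{R,U}$ be the laws of $\Psi$ and $\Psi_R$ on $[0,U]$. The measures $\mu_{R,U}$ have a common compact support for fixed $R$. By the Kronecker--Weyl theorem they converge to a measure $\mu_R^*$ as $U\to\infty$, weakly and hence in the quadratic Wasserstein metric. This limit has mean $0$ and second moment $2\sum_{0<t<R}|g(t)C(t)|^2$.

The distance from $\mu_U$ to $\mu_{R,U}$ is at most the root mean square of $\Psi-\Psi_R$ on $[0,U]$. By~\eqref{eq:B2}, the family $\mu_U$ is Cauchy as $U\to\infty$. The metric is complete, so $\mu_U$ has a limit $\mu$, and~\eqref{eq:B2} shows that $\mu_R^*\to\mu$ as well. Convergence in this metric implies weak convergence and convergence of the first two moments. Hence $\mu$ has mean $0$, and its second moment is
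\begin{equation}\label{eq:V}
V=\lim_{U\to\infty}\frac1U\int_0^U|\Psi(u)|^2\,du=2\sum_{t>0}|g(t)|^2\Big|\sum_{t_j=t}\rho_j(h)\langle\Phi,u_j\rangle\Big|^2<\infty .
\end{equation}
Substituting $x=e^u$ gives both limit statements. Part~(a) of Theorem~\ref{thm:distribution} follows from Chebyshev's inequality. Part~(b) holds because $\mu$ is not concentrated at $0$ when $V>0$.
\end{proof}

\begin{remark}\label{rem:level-one}
If $f$ has level one, then $M(x)=0$. To see this, take $N=4$ and let $f$ be a normalized eigenform. Since $k$ is even, the weight $l=\frac12$ does not occur in \S\ref{subsec:small}. A form of type (b) or (c) would have a Shimura lift~\cite[\S3]{Sar} with eigenvalue at most $\frac14$ on $\Gamma_0(2)$, and no such cusp form exists~\cite[Chapter~11]{Iwa}. At the singular cusps $\infty$ and $0$, the series $Z_2(v)$ of Lemma~\ref{lem:continuous} is a multiple of $2^{-v}L(v,\mathrm{Sym}^2f)/\zeta(2v)$. This vanishes at $v=\frac12$, so $c(0)=0$.
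\end{remark}

\begin{remark}\label{rem:pointwise}
At a single $x$ we can only take absolute values in Proposition~\ref{prop:explicit}. With~\eqref{eq:l1} and $Y=x^{1/3}$, this gives $E(x)\ll x^{2/3+\epsilon}$, the exponent of Bykovskii. A smaller exponent for every $x$ would require cancellation in $\sum c_jx^{2it_j}$, which we have not been able to prove.
\end{remark}

\section{Positivity of the Variance}\label{sec:positive}

By~\eqref{eq:V}, the following proposition completes the proof of Theorem~\ref{thm:main}. The idea is that the continuous spectrum is too small to produce the jumps of $S(x)$.

\begin{proposition}
If $A(n^2+h)\neq0$ for some $n\geq1$, then $C(t)\neq0$ for infinitely many $t>0$.
\end{proposition}

\begin{proof}
Let $\varphi_t$ be the solution of
\begin{equation}\label{eq:ode}
\varphi''(u)+\Big(4t^2+\frac{\kappa(\kappa-1)}{\cosh^2u}\Big)\varphi(u)=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0 .
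\end{equation}
It satisfies
\[
\varphi_t(u)=\cos2tu-\kappa(\kappa-1)\int_0^u\frac{\sin2t(u-v)}{2t}\,\frac{\varphi_t(v)}{\cosh^2v}\,dv,
\]
so Gronwall's inequality gives $\varphi_t(u)\ll(1+u)e^{2|\Im t|u}$ for $u\geq0$, uniformly in $t$. We claim that, for $\Re a>2|\Im t|$,
\begin{equation}\label{eq:jacobi}
I(a):=\int_0^\infty\frac{\varphi_t(u)}{\cosh^au}\,du=\frac{\sqrt\pi}2\cdot\frac{\Gamma(\frac a2+it)\Gamma(\frac a2-it)}{\Gamma(\frac{a+\kappa}2)\Gamma(\frac{a+1-\kappa}2)} .
\end{equation}
Indeed, two integrations by parts and~\eqref{eq:ode} give
\[
(a^2+4t^2)I(a)=(a+\kappa)(a+1-\kappa)I(a+2).
\]
The right side of~\eqref{eq:jacobi} obeys the same recursion, and both sides are asymptotic to $\sqrt{\pi/(2a)}$ as $a\to+\infty$. They therefore agree for large real $a$, and the claim follows by analytic continuation.

Taking $a=w-\frac12$, we find a constant $C_0>0$ such that, for $\Re w$ large and all $t$ in the spectrum,
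\[
K(w,t)=C_0\int_0^\infty\varphi_t(u)(\cosh u)^{\frac12}\big(\sqrt h\cosh u\big)^{-w}\,du .
\]
Define $v_n>0$ by $\sqrt h\cosh v_n=\sqrt{n^2+h}$. Let $\phi$ be smooth and compactly supported in $(0,\infty)$, and put $\phi^\sharp(t)=\int_0^\infty\phi(u)\varphi_t(u)\,du$. Regard $\phi(u)(\cosh u)^{-1/2}$ as a function of $\sqrt h\cosh u$, and integrate~\eqref{eq:D} against its Mellin transform. As in Proposition~\ref{prop:explicit}, we may integrate term by term. The result is
\begin{equation}\label{eq:summation}
\begin{split}
\frac1{C_0}\sum_{n\geq1}\frac{A(n^2+h)\phi(v_n)}{\sqrt{\cosh v_n}}={}&\sum_{t>0}C(t)\phi^\sharp(t)+\sum_{t_j\notin(0,\infty)}c_j\phi^\sharp(t_j)\\
&+\int_0^\infty c(t)\phi^\sharp(t)\,dt .
\end{split}
\end{equation}

Fix $n\geq1$ with $A(n^2+h)\neq0$, and take $\phi(u)=\omega(R(u-v_n))$. For all large $R$, the left side of~\eqref{eq:summation} is a non-zero constant. The $\varphi_t$ are uniformly bounded near $v_n$. Estimating trivially, or using~\eqref{eq:ode} and integrating by parts twice, we get
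\[
\phi^\sharp(t)\ll R^{-1}\min(1,R^2|t|^{-2}).
\]
By Lemma~\ref{lem:continuous}, the integral in~\eqref{eq:summation} is $O(R^{-1/4+\epsilon})$. If only finitely many $C(t)$ were non-zero, the two sums on the right would be $O(1/R)$. Letting $R\to\infty$ would then give a contradiction.
\end{proof}

\end{document}
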